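\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\gL}{\Lambda}
\newcommand{\gl}{\lambda}
\newcommand{\gep}{\varepsilon}
\newcommand{\gga}{\gamma}
\newcommand{\gD}{\Delta}
\newcommand{\ot}{\otimes}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\noin}{\noindent}

\begin{document}

\title[Probabilistic nilpotency]{A short proof of probabilistic nilpotency for Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen and Westreich proved that semisimple quasitriangular Hopf algebras are probabilistically nilpotent. We obtain the required limit from one induction on characters, using the fact that $V\ot V^*$ contains the trivial module. The argument needs neither conjugacy classes nor an $R$-matrix. It applies to every semisimple Hopf algebra over an algebraically closed field of characteristic $0,$ and it gives an exponential rate. A separate short argument shows that in the quasitriangular case the iterated commutators define probability distributions on the class sums.
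\end{abstract}
\maketitle

\section*{Introduction}

A long iterated commutator of random elements of a finite group is very likely to be trivial. Amit and Vishne \cite{av} studied the distribution of such commutators by means of characters, and Cohen and Westreich \cite{cwcom,cw} carried the subject over to Hopf algebras.

Let $H$ be a semisimple Hopf algebra over an algebraically closed field $k$ of characteristic $0,$ with idempotent integral $\gL.$ The random iterated commutators of a group are replaced in \cite{cw} by the elements
$$\gga_m=T^m(\gL),\qquad\text{where}\quad T(h)=\{h,\gL\}=\sum h_1\gL_1Sh_2S\gL_2.$$
When the character algebra is commutative, $\gga_m$ is a combination of normalized class sums, and $\Prob(\gga_m=1)$ is the coefficient of $1.$ If this number tends to $1$ then $H$ is called {\it probabilistically nilpotent}. The main theorem of \cite{cw}, Theorem 3.9 there, says that this happens whenever $H$ is quasitriangular.

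The proof in \cite{cw} follows $T$ in the basis of class sums. It uses the structure of Hopf algebraic conjugacy classes to compute $T,$ and the Frobenius map to find the mass that $T$ moves to $1.$ Its estimate then depends on the positivity of the structure constants of class sums \cite[Th.~2.6]{cwmia}, which is where quasitriangularity enters.

We make the corresponding estimate on characters instead. There the structure constants are multiplicities, so their positivity is automatic, and none of these three ingredients is needed for the limit.

\bigskip In $\S1$ we carry this out. The number $\Prob(\gga_m=1)$ is the normalized trace of $\gga_m$ in the regular representation, and so it has a meaning for every $H.$ Let $d_i$ be the degrees of the irreducible characters and put $q=1-1/\max_i d_i^2.$ We prove:

\medskip\noin{\bf Theorem \ref{main}}: Every semisimple Hopf algebra over $k$ is probabilistically nilpotent. More precisely, for all $m\ge0,$
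$$1-q^m\le\Prob(\gga_m=1)\le1.$$

\medskip The starting point, Lemma \ref{trace}, is known, and we include its short proof. The trace formula in it appears in \cite[\S2]{cw}, following computations in \cite{cwcom}, and again in the recent work of Wang and Li \cite[\S5]{wl}. For groups see \cite{av,pn}. The closest earlier argument is \cite[Lemma 2.3]{cw}, where an induction with this formula gives $\langle\chi_i,\gga_m\rangle\le d_i.$ What we add is to run the induction on $1-\gga_m$ and to discard the trivial character, which vanishes on this element. Each step then gains a factor $q.$

\bigskip In $\S2$ we treat the other coefficients of $\gga_m.$ They play no part in the limit, but the probabilistic language of \cite{cw} includes their non-negativity. We prove this too, so that the theorem is recovered in full:

\medskip\noin{\bf Theorem \ref{quasi}}: If $H$ is quasitriangular, then every $\gga_m$ is a central distribution element, and $\Prob(\gga_m=1)\to1.$

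\medskip For this we reprove the positivity statement of \cite[Th.~2.6]{cwmia}. Neither that statement nor the idea of deriving it from the Drinfeld double is new; see also the refinements in \cite{zz,bu}. We end by removing quasitriangularity from the eigenvalue theorem \cite[Th.~3.10]{cw}. References to \cite{cw} follow the numbering of its arXiv version.

\section{Iterated commutators and characters}

We keep the notation of the introduction and put $d=\dim H.$ The antipodes of $H$ and $H^*$ are written $S$ and $s,$ and $Z(H)$ is the center of $H.$ Let $V_0,\dots,V_{n-1}$ be the irreducible $H$-modules, with characters $\chi_0=\gep,\dots,\chi_{n-1}$ and dimensions $d_i.$ By a {\it character} we mean the character of a finite dimensional module, possibly zero.

We use the following standard results of Larson and Radford \cite{lr1,lr2}: $S^2=\Id,$ the Hopf algebra $H^*$ is semisimple, and the regular character $\gl$ of $H$ is an integral of $H^*.$

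\begin{lemma}\label{trace}
For $h\in H,$ the elements $T(h)$ and $\frac1{d_i}\sum h_1\langle s(\chi_i),h_2\rangle$ act in the same way on $V_i.$ In particular,
\begin{equation}\label{rec}
\langle\chi_i,T(h)\rangle=\frac1{d_i}\langle\chi_is(\chi_i),h\rangle.
\end{equation}
\end{lemma}
\begin{proof}
For $x\in H$ put $x^\natural=\sum\gL_1xS\gL_2.$ Since $\gL$ is an integral, $\sum a_1x^\natural Sa_2=\gep(a)x^\natural$ for all $a\in H.$ Hence
$$ax^\natural=\sum a_1x^\natural(Sa_2)a_3=x^\natural a.$$
Since $S^2=\Id$ we have $\sum(S\gL_2)\gL_1=1,$ so $\langle\chi_i,x^\natural\rangle=\langle\chi_i,x\rangle.$ By Schur's lemma, $x^\natural$ acts on $V_i$ as the scalar $\langle\chi_i,x\rangle/d_i.$ Apply this to $T(h)=\sum h_1(Sh_2)^\natural.$
\end{proof}

The product $\chi_is(\chi_i)$ is the character of $V_i\ot V_i^*\cong\operatorname{End}_k(V_i),$ in which the identity map spans a trivial submodule. Thus
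$$\chi_is(\chi_i)=\gep+\psi_i,\qquad\psi_i\ \text{a character of degree }d_i^2-1,$$
and \eqref{rec} becomes
\begin{equation}\label{key}
\langle\chi_i,T(h)\rangle=\frac1{d_i}\langle\psi_i,h\rangle\qquad\text{whenever }\gep(h)=0.
\end{equation}
Note also that $T(1)=1$ and $\gep\circ T=\gep,$ directly from the definition of $T.$ Below $q^0=1,$ even when $q=0.$

\begin{proposition}\label{estimate}
For every character $\chi$ and every $m\ge0,$ the number $\langle\chi,1-\gga_m\rangle$ is rational and
$$0\le\langle\chi,1-\gga_m\rangle\le q^m\langle\chi,1\rangle.$$
\end{proposition}
\begin{proof}
For $m=0$ this holds because $1-\gL$ is an idempotent. Suppose it holds for $m.$ The assertion is additive in $\chi,$ so for $m+1$ it suffices to treat $\chi=\chi_i.$ We have $1-\gga_{m+1}=T(1-\gga_m)$ and $\gep(1-\gga_m)=0.$ Hence by \eqref{key},
$$\langle\chi_i,1-\gga_{m+1}\rangle=\frac1{d_i}\langle\psi_i,1-\gga_m\rangle.$$
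By the induction hypothesis for $\psi_i,$ this is a non-negative rational number which is at most $q^m(d_i^2-1)/d_i\le q^{m+1}d_i.$
\end{proof}

It remains to recall what $\Prob(\gga_m=1)$ means. The characters span a subalgebra $R(H)$ of $H^*.$ It is semisimple \cite{zhu}, and evaluation identifies it with the dual space of $Z(H).$ Suppose that $R(H)$ is commutative, and let $F_0,\dots,F_{n-1}$ be its primitive idempotents. Since $\gl$ is an integral and $\langle\gl,1\rangle=d,$ we may take $F_0=\gl/d,$ and then $\langle F_j,1\rangle=\delta_{j0}.$

The {\bf normalized class sums} $\eta_0=1,\eta_1,\dots,\eta_{n-1}$ are the basis of $Z(H)$ dual to $\{F_j\}$ (see Remark \ref{classsum}). Thus for $z\in Z(H),$
$$z=\sum_j\langle F_j,z\rangle\eta_j.$$
Following \cite{cw}, $z$ is a {\bf central distribution element} if these coefficients are non-negative and add up to $1,$ and $\Prob(z=1)$ is the coefficient of $\eta_0.$ That is,
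\begin{equation}\label{prob}
\Prob(z=1)=\frac1d\langle\gl,z\rangle.
\end{equation}
The right hand side makes sense with no assumption on $R(H)$ or on $z,$ and we take it as the definition in general.

\begin{theorem}\label{main}
Every semisimple Hopf algebra over an algebraically closed field of characteristic $0$ is probabilistically nilpotent. More precisely, for all $m\ge0$ the number $\Prob(\gga_m=1)$ is rational and
$$1-q^m\le\Prob(\gga_m=1)\le1,\qquad\text{where}\quad q=1-\frac1{\max_id_i^2}<1.$$
\end{theorem}
\begin{proof}
Take $\chi=\gl$ in Proposition \ref{estimate} and divide by $d.$
\end{proof}

\begin{example}
Let $H=kS_3$ and let $\chi$ be the irreducible character of degree $2,$ so that $\chi s(\chi)=\gep+\operatorname{sgn}+\chi.$ For $m\ge1,$ formula \eqref{key} gives $\langle\operatorname{sgn},1-\gga_m\rangle=0$ and $\langle\chi,1-\gga_m\rangle=3/2^m.$ Hence $\Prob(\gga_m=1)=1-2^{-m}.$ Here $q=3/4,$ so the rate in Theorem \ref{main} need not be the exact one.
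\end{example}

\section{Central distribution elements}

We show in this section that the $\gga_m$ are central, and that their coefficients are non-negative when $H$ is quasitriangular. Both facts use the following observation, which goes back to Drinfeld \cite{dr}.

\begin{lemma}\label{partial}
Let $K$ be a semisimple Hopf algebra over $k,$ let $p\in R(K),$ and let $X\in K\ot K$ commute with $\gD(K).$ Then $(\Id\ot p)(X)$ and $(p\ot\Id)(X)$ are central in $K.$
\end{lemma}
\begin{proof}
Since $S^2=\Id,$ we have for $a\in K,$
$$a\ot1=\sum(1\ot Sa_2)\gD(a_1)=\sum\gD(a_1)(1\ot Sa_2).$$
Put $P=\Id\ot p.$ As $p$ is a trace,
$$aP(X)=\sum P\big((1\ot Sa_2)X\gD(a_1)\big)=\sum P\big(X\gD(a_1)(1\ot Sa_2)\big)=P(X)a.$$
For the second element apply this to $K^{cop}$ and $X_{21}.$
\end{proof}

Take $X=\gD(z)$ with $z\in Z(H),$ and $p=s(\chi_i).$ By Lemmas \ref{trace} and \ref{partial}, $T(z)$ acts as a scalar on each $V_i.$ Therefore
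\begin{equation}\label{central}
T(Z(H))\subseteq Z(H).
\end{equation}
Since $\gL$ is central, so are all the $\gga_m.$

\begin{rema}\label{classsum}
Let $R(H)$ be commutative. The regular character of $H^*$ is an integral of $H$ with counit $d,$ so it equals $d\gL.$ Hence
\begin{equation}\label{uniform}
\langle F_j,\gL\rangle=\frac{\dim(F_jH^*)}d.
\end{equation}
The class sum $C_j=d\sum\langle F_j,\gL_1\rangle\gL_2$ is central by Lemma \ref{partial}, and $\langle F_i,C_j\rangle=\delta_{ij}\dim(F_jH^*)$ by \eqref{uniform}. Thus $\eta_j=C_j/\dim(F_jH^*),$ which is the formula used to define $\eta_j$ in \cite{cw}.
\end{rema}

Assume now that $H$ is quasitriangular. Then $V\ot W\cong W\ot V$ for all modules, so $R(H)$ is commutative. We need three standard properties of the Drinfeld double $D=D(H).$

\medskip\noin(a) $D$ is semisimple \cite{ra}.

\smallskip\noin(b) $D$ is factorizable \cite{rs}. That is, it has an $R$-matrix $\cR$ such that, for $Q=\cR_{21}\cR,$ the maps
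$$f(p)=(p\ot\Id)(Q),\qquad g(p)=(\Id\ot p)(Q)$$
are linear bijections $D^*\to D.$

\smallskip\noin(c) The $R$-matrix of $H$ yields a Hopf surjection $\pi:D\to H$ \cite{dr}.

\medskip As Drinfeld showed, $f$ and $g$ restrict to algebra maps $R(D)\to Z(D).$ Indeed, $Q$ commutes with $\gD(D),$ so $f(p)$ and $g(p)$ are central for $p\in R(D)$ by Lemma \ref{partial}. The axioms $(\gD\ot\Id)(\cR)=\cR_{13}\cR_{23}$ and $(\Id\ot\gD)(\cR)=\cR_{13}\cR_{12}$ give
$$(\gD\ot\Id)(Q)=\cR_{32}Q_{13}\cR_{23},\qquad(\Id\ot\gD)(Q)=\cR_{21}Q_{13}\cR_{12}.$$
By the first identity, for $p,p'\in R(D),$
$$f(pp')=(p'\ot\Id)\big(\cR_{21}(1\ot f(p))\cR\big)=f(p)f(p').$$
The second identity gives $g(pp')=g(p)g(p')$ in the same way.

\begin{proposition}[{cf. \cite[Th.~2.6]{cwmia}}]\label{product}
For quasitriangular $H,$ each product $\eta_i\eta_j$ is a combination of the $\eta_l$ with non-negative rational coefficients.
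\end{proposition}
\begin{proof}
The map $p\mapsto g(p\circ\pi)$ is an injective algebra map $R(H)\to Z(D).$ Hence the elements $e_l=g(F_l\circ\pi)$ are non-zero orthogonal central idempotents of $D.$

For a finite dimensional $D$-module $M$ with character $\chi_M,$ put $z_M=\pi(f(\chi_M)).$ This element is central because $\pi$ is onto, and $z_{M\ot N}=z_Mz_N.$ Its coefficients are
$$\langle F_l,z_M\rangle=\langle\chi_M\ot(F_l\circ\pi),Q\rangle=\langle\chi_M,e_l\rangle=\dim(e_lM).$$
In particular, $M_j=e_jD\ne0$ satisfies $z_{M_j}=(\dim M_j)\eta_j.$ It follows that
\[\eta_i\eta_j=\frac{z_{M_i\ot M_j}}{\dim(M_i\ot M_j)}=\sum_l\frac{\dim e_l(M_i\ot M_j)}{\dim(M_i\ot M_j)}\,\eta_l.\qedhere\]
\end{proof}

\begin{theorem}\label{quasi}
Suppose the semisimple Hopf algebra $H$ is quasitriangular. Then every $\gga_m$ is a central distribution element with rational coefficients, and $\Prob(\gga_m=1)\to1$ as $m\to\infty.$
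\end{theorem}
\begin{proof}
The limit is Theorem \ref{main}. The coefficients of $\gga_m$ add up to $\gep(\gga_m)=1,$ because $\sum_jF_j=\gep.$ So it remains to show that $\gga_m$ lies in the set $\mathcal P$ of non-negative rational combinations of the $\eta_j.$

Since $\{\eta_j\}$ is dual to a basis of orthogonal idempotents, evaluation at $\eta_j$ is multiplicative on $R(H).$ By \eqref{rec}, and since $\eta_j$ acts on $V_i$ as a scalar,
$$\langle\chi_i,T(\eta_j)\rangle=\frac1{d_i}\langle\chi_i,\eta_j\rangle\langle\chi_i,S\eta_j\rangle=\langle\chi_i,\eta_jS\eta_j\rangle.$$
In view of \eqref{central}, this gives $T(\eta_j)=\eta_jS\eta_j,$ which is the identity of \cite[Lemma 3.4]{cw}. Now $s$ is an automorphism of the commutative algebra $R(H),$ so it permutes the $F_j,$ and therefore $S$ permutes the $\eta_j.$ By Proposition \ref{product}, $T(\mathcal P)\subseteq\mathcal P.$ Finally $\gL\in\mathcal P$ by \eqref{uniform}, hence $\gga_m=T^m(\gL)\in\mathcal P.$
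\end{proof}

We return to an arbitrary semisimple $H.$ The {\it commutator matrix} of \cite{cw} is the matrix of $T|_{Z(H)}$ in a particular basis, so the following extends both \cite[Prop.~3.7]{cw} and \cite[Th.~3.10]{cw}.

\begin{coro}\label{eigen}
For any semisimple Hopf algebra $H$ over $\mathbb C$ and any $z\in Z(H),$ we have $T^m(z)\to\gep(z)1.$ The eigenvalue $1$ of $T|_{Z(H)}$ has algebraic multiplicity one, and every other eigenvalue has absolute value at most $q.$
\end{coro}
\begin{proof}
Both summands of $Z(H)=\mathbb C1\oplus(Z(H)\cap\ker\gep)$ are stable under $T,$ and $T$ is the identity on the first. Give $Z(H)$ the norm $\|z\|=\max_i|\langle\chi_i,z\rangle|/d_i.$ Then $|\langle\psi_i,z\rangle|\le(d_i^2-1)\|z\|,$ so \eqref{key} yields $\|T(z)\|\le q\|z\|$ on the second summand. All the assertions follow.
\end{proof}

\end{document}
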